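\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ot}{\otimes}
\newcommand{\de}{\Delta}
\newcommand{\id}{\iota}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\fie}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill $\blacksquare$\medskip}
\newenvironment{remark}{\noindent\textbf{Remark.}}{\medskip}

\begin{document}
\title{Twisting of locally compact quantum groups by pseudo-cocycles.
Lifting of the Haar measure.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,\de)$ be a locally compact quantum group and $\Om$ a unitary such that $\Om\de(\cdot)\Om^*$ is coassociative. No cocycle identity is assumed. We prove that if $\Om$ is supported by a quantum co-subgroup whose twist has Haar weights, then the twist of $M$ has Haar weights too, and we compute them together with the multiplicative unitary. For a classical co-subgroup the hypothesis is automatic. Thus the theorem of Fima and Vainerman on continuous bicharacters holds for every measurable function that keeps the comultiplication coassociative. We also extend De Commer's theorem from $2$-cocycles to all unitaries with central associator.
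\end{abstract}

\section{Introduction}

On a locally compact (l.c.) group the Haar measure is given by a theorem. In the theory of l.c. quantum groups of J.~Kustermans and S.~Vaes \cite{KV1}, \cite{KV2} it is part of the definition, so every construction of examples has to produce invariant weights. This is the main difficulty in twisting, where one keeps the von Neumann algebra $M$ of a quantum group and replaces its comultiplication by $\de_\Om=\Om\de(\cdot)\Om^*$, for a unitary $\Om\in M\ot M$. The map $\de_\Om$ is coassociative exactly when the associator
\begin{equation}\label{assoc}
\partial\Om=(\id\ot\de)(\Om^*)\,\Om_{23}^*\,\Om_{12}\,(\de\ot\id)(\Om)
\end{equation}
commutes with $(\de\ot\id)\de(M)$. Such an $\Om$ is called a \textit{pseudo-cocycle}. It is a \textit{$2$-cocycle} if $\partial\Om=1$.

M.~Enock and L.~Vainerman \cite{EV}, \cite{Vain} twisted Kac algebras by cocycles and pseudo-cocycles lifted from a commutative subalgebra which is fixed by the modular group. The Haar weight then does not change. P.~Fima and L.~Vainerman \cite{FV} let the modular group act by translations on a subalgebra $L^\infty(G)$, and took for $\Om$ a continuous bicharacter on $G$. They found that the Haar weight is deformed, and computed the deformation. Soon afterwards K.~De~Commer \cite{DC} proved that the twist of a l.c. quantum group by any $2$-cocycle is a l.c. quantum group. His weights are described through the modular theory of a Galois object.

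For pseudo-cocycles there is no Galois object, and the analogue of De~Commer's theorem is false. Indeed, J.H.~Hong and W.~Szyma\'nski \cite{HS} twisted $SU_q(2)$ into $SU_0(2)$, which is not a quantum group (see the remark in \cite{DC}). On the other hand, pseudo-cocycles give quantum groups which cocycles cannot reach. For compact quantum groups, where Haar measures come from Woronowicz' theory, this was exploited in \cite{NY} and \cite{BNY}, following the twisting of categories of D.~Kazhdan and H.~Wenzl \cite{KW}.

Here we prove two existence theorems for pseudo-cocycles on arbitrary l.c. quantum groups. The first says that Haar weights can be lifted from any quantum subalgebra which carries $\Om$, and gives them explicitly. For a commutative subalgebra it yields the main theorem of \cite{FV} with no hypothesis left except the coassociativity of $\de_\Om$. The second treats an arbitrary $\Om\in M\ot M$ and replaces De~Commer's condition $\partial\Om=1$ by the centrality of $\partial\Om$. The first theorem is independent of \cite{DC}. The second is deduced from \cite{DC}, by cancelling the associator against its complex conjugate.

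Section 2 contains the preliminaries and the statements. The lifting theorem is proved in Section 3 and central associators are treated in Section 4. In Section 5 we give a twist which is not produced by any $2$-cocycle, and an example showing the limits of the results. Three technical lemmas are proved in the Appendix.

\section{Preliminaries and main results}

\subsection{Notations}

Von Neumann algebras have separable predual and l.c. groups are second countable. We denote the identity map by $\id$ and use the leg numbering. The standard Hilbert space of a von Neumann algebra $P$ is $H_P$, with conjugation $J_P$. The G.N.S. map $\La_\theta$ of a normal semi-finite faithful (n.s.f.) weight $\theta$ is always realized in $H_P$. For a weight or an operator valued weight $T$, we write $\cN_T$ for the left ideal of those $x$ for which $T(x^*x)$ is bounded.

For $X\in B(K)\ot P$ in $\cN_{\id\ot\theta}$ there is a bounded operator $(\id\ot\La_\theta)(X):K\to K\ot H_P$, the square of whose absolute value is $(\id\ot\theta)(X^*X)$. The map $\id\ot\La_\theta$ is closed for strong limits of bounded sequences.

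\subsection{Locally compact quantum groups \cite{KV1}, \cite{KV2}}\label{lcqg}

Let $(M,\de)$ be a l.c. quantum group. Its left and right Haar weights are $\fie$ and $\psi$, with modular groups $\sigma$ and $\sigma'$. We write $H$, $J$, $\La$ for $H_M$, $J_M$, $\La_\fie$. The unitary antipode, scaling group, scaling constant and modular element are $R$, $\tau$, $\nu$ and $\delta$. Objects of the dual carry a hat. The multiplicative unitary $W\in M\ot\hat M$ satisfies
\begin{equation}\label{W}
(\id\ot\La)(\de(x))\xi=W^*(\xi\ot\La(x))\quad(x\in\cN_\fie),\qquad \de=W^*(1\ot\cdot)W .
\end{equation}
There is also a unitary $V\in B(H)\ot M$ with $\de=V(\cdot\ot1)V^*$ and $(\id\ot\de)(V)=V_{12}V_{13}$. We have
\begin{equation}\label{comm}
\de\sigma_t=(\tau_t\ot\sigma_t)\de,\qquad \de\tau_t=(\sigma_t\ot\sigma'_{-t})\de .
\end{equation}
The slices of $\de(M)$ in either leg span a $\sigma$-weakly dense subspace of $M$. The algebra $\de(M)$ generates $M\ot M$ together with either $1\ot M$ or $M\ot1$. Only scalars satisfy $\de(x)=1\ot x$.

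A \textit{co-subgroup} is a unital von Neumann subalgebra $N\subset M$ such that $\de(N)\subset N\ot N$ and $(N,\de)$ is a l.c. quantum group. Its objects are marked by the letter $N$. The co-subgroups of \cite{FV} are the commutative ones, $N=L^\infty(G)$. We shall use the following criterion: \textit{a subalgebra with $\de(N)\subset N\ot N$ is a co-subgroup if and only if it is invariant under $R$ and $\tau$, and these then restrict to $R_N$ and $\tau^N$} (\cite[Proposition 5.45]{KV1}, \cite[Proposition A.5]{BV}).

We call an automorphism $\rho$ a \textit{translation} if $\de\rho=(\id\ot\rho)\de$. By the uniqueness of the left Haar weight, a translation multiplies it by a constant, and so commutes with its modular group.

\subsection{Operator valued weights \cite{Haa}}\label{ovw}

Let $Q\subset P$ carry n.s.f. weights $\theta_0$ and $\theta$ such that $\sigma^\theta$ restricts to $\sigma^{\theta_0}$. By Haagerup's theorem, there is a n.s.f. operator valued weight $T$ from $P$ to $Q$ with $\theta=\theta_0T$. For every n.s.f. weight $\mu$ on $Q$, the group $\sigma^{\mu T}$ extends $\sigma^\mu$, and $[D\mu T:D\theta]_t=[D\mu:D\theta_0]_t$.

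Each $z\in\cN_T$ defines a bounded operator $\La_T(z):H_Q\to H_P$ which intertwines the right actions of $Q$ and satisfies $\La_T(z)\La_\mu(x)=\La_{\mu T}(zx)$ for $x\in\cN_\mu$ \cite[Section 10]{EN}. It does not depend on $\mu$, as one sees from a balanced weight on $M_2(Q)$. Applying this to $\id\ot T$ and $\Tr\ot\mu$, we get for $a\in\cN_{\id\ot T}$ an operator $\La_{\id\ot T}(a):K\ot H_Q\to K\ot H_P$ such that, for every $\mu$,
\begin{equation}\label{LaT}
\La_{\id\ot T}(a)\,(\id\ot\La_\mu)(X)=(\id\ot\La_{\mu T})(aX),\qquad X\in\cN_{\id\ot\mu}.
\end{equation}

\subsection{Main results}

Let $N$ be a co-subgroup. We shall see in Lemma \ref{stable} that $\sigma_t(N)=N$, and that
$$\rho_t=\sigma^N_{-t}\circ\sigma_t|_N$$
is a one-parameter group of translations of $N$. Let $\pi':N'\to M'$ be the homomorphism $J_NxJ_N\mapsto JxJ$, where $N'$ is the commutant in $H_N$.

\begin{theorem}\label{ThmLift}
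Let $\Om\in N\ot N$ be a pseudo-cocycle on $(M,\de)$. Suppose that $(N,\de_\Om)$ is a l.c. quantum group, with left Haar weight $\mu$ and multiplicative unitary $W_{N,\Om}$. Then $(M,\de_\Om)$ is a l.c. quantum group. Moreover:
\begin{itemize}
\item There is a strongly continuous family of unitaries $w_t\in N$, unique up to a character of $\R$, such that
\begin{equation}\label{w}
(\id\ot\rho_t)(\Om)=(1\ot w_t^*)\,\Om\,\de(w_t),\qquad w_{s+t}=w_s\rho_s(w_t).
\end{equation}
There are $\kappa,\kappa_\Om>0$ with $\fie_N\rho_t=\kappa^t\fie_N$ and $\mu(w_t\rho_t(\cdot)w_t^*)=\kappa_\Om^t\mu$.
\item With $q=\kappa/\kappa_\Om$, a left Haar weight $\fie_\Om$ of $(M,\de_\Om)$ is given by
\begin{equation}\label{Haar}
[D\fie_\Om:D\fie]_t=q^{it^2/2}\,[D\mu:D\fie_N]_t\;\sigma^N_t(w_t).
\end{equation}
The same formula for the opposite comultiplication and $\Om_{21}$ gives a right Haar weight.
\item The unitary $Y=W_{N,\Om}\,\Om\,W_N^*$ belongs to $N\ot N'$, and the multiplicative unitary of $(M,\de_\Om)$ is
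$$W_\Om=(\id\ot\pi')(Y)\,W\,\Om^*.$$
\end{itemize}
\end{theorem}

The hypothesis on $(N,\de_\Om)$ is clearly necessary for $N$ to be a co-subgroup of the twist, and it cannot be omitted (Section \ref{crystal}). When $\Om$ is a $2$-cocycle, the existence of the weights is known from \cite{DC}, and what is new is the formulas. When $N$ is commutative, $\de_\Om=\de$ on $N$ and there is nothing to check. We then get the following.

\begin{theorem}\label{ThmClass}
Let $L^\infty(G)\subset M$ be a co-subgroup. There is a continuous homomorphism $t\mapsto\gamma_t$ from $\R$ to $G$ such that $\sigma_t(F)=F(\cdot\,\gamma_t^{-1})$ and $\sigma'_t(F)=F(\gamma_t^{-1}\,\cdot)$ for $F\in L^\infty(G)$. Let $\Om:G\times G\to\T$ be any measurable function such that $\de_\Om$ is coassociative. Then $(M,\de_\Om)$ is a l.c. quantum group, and:
\begin{itemize}
\item There are a $\sigma$-cocycle $u_t$ and a $\sigma'$-cocycle $v_t$ in $L^\infty(G)$ such that, for each $t$ and almost all $(g,h)$,
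$$\frac{\Om(g,h\gamma_t^{-1})}{\Om(g,h)}=\frac{u_t(gh)}{u_t(h)},\qquad
\frac{\Om(\gamma_t^{-1}g,h)}{\Om(g,h)}=\frac{v_t(gh)}{v_t(g)}.$$
The Haar weights are given by $[D\fie_\Om:D\fie]_t=u_t$ and $[D\psi_\Om:D\psi]_t=v_t$. In particular, $\fie$ stays left invariant if and only if $\Om(g,h\gamma_t)=\Om(g,h)$ a.e. for every $t$.
\item $W_\Om^*=\Om(\hat J\ot J)W\tilde\Om(\hat J\ot J)$, where $\tilde\Om(g,h)=\Om(g^{-1},gh)$.
\item $\tau^\Om=\tau$, $\nu_\Om=\nu$, and $\delta_\Om^{it}=c^{it}v_t\delta^{it}u_t^*$ for some $c>0$.
\end{itemize}
\end{theorem}

If $\Om$ is a continuous bicharacter and $\Om(\gamma_s,\gamma_t)=\lambda^{ist}$, one can take $u_t=\lambda^{it^2/2}\Om(\cdot,\gamma_t^{-1})$ and $v_t=\lambda^{it^2/2}\Om(\gamma_t^{-1},\cdot)$. This is \cite[Theorem 1]{FV}. The stability of the co-subgroup, which is assumed there, always holds.

In the next result $\Om$ need not come from a smaller algebra.

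\begin{theorem}\label{ThmCentral}
Let $\Om\in M\ot M$ be a unitary such that $\partial\Om$ is central in $M\ot M\ot M$. Then $(M,\de_\Om)$ is a l.c. quantum group.
\end{theorem}

\begin{corollary}\label{Cor}
Let $N$ be a co-subgroup and $\Om\in N\ot N$ a pseudo-cocycle on $(M,\de)$. Suppose that $\partial\Om$ is central in $N\ot N\ot N$, or that $N$ is finite dimensional. Then all the conclusions of Theorem \ref{ThmLift} hold.
\end{corollary}

The first case contains both the theorem of \cite{FV} (for $N$ commutative) and that of \cite{DC} (for $N=M$ and $\partial\Om=1$).

\section{Twisting by a pseudo-cocycle on a co-subgroup}

We fix a co-subgroup $N$ and put $\de^{(2)}=(\de\ot\id)\de$. The plan is as follows. We first show that $\rho$, which is the obstruction to an operator valued weight from $M$ to $N$, does not move the associator. This gives the unitaries $w_t$. Then we remove the obstruction by tensoring $M$ with $B(L^2(\R))$, lift $\mu$ to the larger algebra, and use $w_t$ to come back to $M$.

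\subsection{The modular translations}

\begin{lemma}\label{stable}
We have $\sigma_t(N)=N$. The automorphisms $\rho_t$ form a one-parameter group of translations of $N$, which commutes with $\sigma^N$.
\end{lemma}

\begin{proof}
For $x\in N$ and $\om\in M_*$, (\ref{comm}) gives
$$\sigma_t((\id\ot\om)\de(x))=(\id\ot\om\sigma'_t)\de(\tau_t(x))\in N.$$
These slices span a dense subspace of $N$, so $\sigma_t(N)=N$. The first relation in (\ref{comm}) holds for $M$ and for $N$ with the same $\tau$. Hence $\rho_t$ is a translation and commutes with $\sigma^N$. So $\sigma|_N$ commutes with $\sigma^N$, and $\rho$ is a one-parameter group.
\end{proof}

\begin{proposition}\label{fixed}
If $X\in M\ot M\ot N$ commutes with $\de^{(2)}(M)$, then $(\id\ot\id\ot\rho_t)(X)=X$ for all $t$.
\end{proposition}

\begin{proof}
Consider the crossed products for the action $\de$ of $(M,\de)$ on $N$ and on $M$:
$$\mathcal Q=(\de(N)\cup\hat M\ot1)''\ \subset\ \mathcal P=(\de(M)\cup\hat M\ot1)''.$$
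The dual weight of a weight on $M$ is its composition with the operator valued weight $\mathcal P\to\de(M)$ obtained by integrating the dual action \cite{Vaes}. This operator valued weight restricts to the corresponding one for $\mathcal Q$, which is semi-finite.

Let $\beta$ and $\beta^N$ be the modular groups of the dual weights of $\fie$ and $\fie_N$. They extend $\sigma$ and $\sigma^N$. By Lemma \ref{dual}, both send $a\ot1$ to $\hat\sigma_t(a)\ot1$ for $a\in\hat M$. So $\beta$ preserves $\mathcal Q$, and hence also $\mathcal A=\mathcal Q\cap\de(M)'$.

Let $\tilde\om$ be the dual weight of a faithful normal state $\om$ on $M$. Its restriction to $\mathcal Q$ is the dual weight of $\om|_N$, so it is semi-finite. The Connes cocycle of two dual weights lies in $\de(M)$ for $\mathcal P$, and in $\de(N)$ for $\mathcal Q$. Therefore the modular group of $\tilde\om$ equals $\beta$ on $\mathcal A$, and that of $\tilde\om|_{\mathcal Q}$ equals $\beta^N$ on $\mathcal A$. Lemma \ref{restrict} now gives $\beta_t=\beta^N_t$ on $\mathcal A$.

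Put $U=W_{13}W_{23}\in M\ot M\ot\hat M$, so that $\de^{(2)}(x)=U^*(1\ot1\ot x)U$. Then
$$X'=U_{123}\,(\id\ot\id\ot\de)(X)\,U_{123}^*\in M\ot M\ot\mathcal Q .$$
We have $U_{123}^*\de(x)_{34}U_{123}=(\id\ot\id\ot\de)\de^{(2)}(x)$, so $X'$ commutes with $\de(M)_{34}$. Thus $X'\in M\ot M\ot\mathcal A$. The automorphism $\beta^N_{-t}\beta_t$ of $\mathcal Q$ is trivial on $\mathcal A$ and on $\hat M\ot1$, and it sends $\de(x)$ to $\de(\rho_t(x))$ for $x\in N$. Applying it to $X'$ gives the result.
\end{proof}

From now on $\Om$ is as in Theorem \ref{ThmLift}, and $\Gamma$ is the restriction of $\de_\Om$ to $N$.

\begin{proposition}\label{Propw}
There is a strongly continuous family of unitaries $w_t\in N$ satisfying (\ref{w}), unique up to a character. The automorphisms $\Ad w_t\circ\rho_t$ form a one-parameter group of translations of $(N,\Gamma)$.
\end{proposition}

\begin{proof}
Fix $t$, and put $D=(\id\ot\rho_t)(\Om)\Om^*$. The first equation of (\ref{w}) for a unitary $y$ reads
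\begin{equation}\label{y}
\Gamma(y)=(1\ot y)D.
\end{equation}
Apply $\id\ot\id\ot\rho_t$ to $\Om_{12}(\de\ot\id)(\Om)=\Om_{23}(\id\ot\de)(\Om)\,\partial\Om$. The associator is fixed, by Proposition \ref{fixed}, and we obtain the first of the relations
\begin{equation}\label{D}
(\Gamma\ot\id)(D)=D_{23}(\id\ot\Gamma)(D),\qquad (\id\ot\rho_t)\Gamma(x)=D\,\Gamma(\rho_t(x))D^* .
\end{equation}
The second follows from the definition of $D$.

Let $V$ be the unitary of Section \ref{lcqg} for $(N,\Gamma)$. Put $V'=(\id\ot\rho_t)(V)$ and $F=V'^*DV\in B(H_N)\ot N$. By (\ref{D}),
$$(\id\ot\Gamma)(V')=D_{23}^*V_{12}V'_{13}D_{23},\qquad (\id\ot\Gamma)(D)=D_{23}^*V_{12}D_{13}V_{12}^*.$$
Hence $(\id\ot\Gamma)(F)=D_{23}^*F_{13}$, and every slice $y=(\om\ot\id)(F^*)$ satisfies (\ref{y}). Some slice is non-zero because $F$ is unitary.

If $y$ and $y'$ satisfy (\ref{y}), then $\Gamma(y'y^*)=1\ot y'y^*$, so $y'y^*$ is a scalar. Also $\Gamma(y^*y)=D^*(1\ot y^*y)D$. By (\ref{D}) this means that $x=\rho_{-t}(y^*y)$ satisfies $\Gamma(x)=1\ot x$, so $y^*y$ is a scalar. Thus the solutions of (\ref{y}) are the multiples of a single unitary.

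Since $F$ depends $*$-strongly continuously on $t$, this unitary can be chosen continuously near each $t$, and hence as a Borel function $w_t$ on $\R$. The product $w_s\rho_s(w_t)$ solves the equation for $s+t$. So it differs from $w_{s+t}$ by a Borel $2$-cocycle on $\R$ with values in $\T$. Such a cocycle is a coboundary, and we can arrange that $w_{s+t}=w_s\rho_s(w_t)$. A Borel $\rho$-cocycle is continuous. Uniqueness is clear, and (\ref{y}) and (\ref{D}) show that $\Ad w_t\circ\rho_t$ is a translation for $\Gamma$.
\end{proof}

This also gives the constants $\kappa$ and $\kappa_\Om$. Put $c_t=[D\mu:D\fie_N]_t$. We have $\mu\rho_{-s}=\kappa_\Om^{-s}\mu(w_s\cdot w_s^*)$ and $\fie_N\rho_{-s}=\kappa^{-s}\fie_N$. The Connes cocycle of these two weights is $\rho_s(c_t)$, so
\begin{equation}\label{c}
w_s\,\rho_s(c_t)=q^{ist}\,c_t\,\sigma^N_t(w_s).
\end{equation}

\subsection{An equivariant operator valued weight}

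Let $\theta$ be a n.s.f. weight on $B(L^2(\R))$ whose modular group is implemented by the shifts, so that $\sigma^\theta_t(f)=f(\cdot-t)$ for $f\in L^\infty(\R)$. Put
$$\tilde M=M\ot B(L^2(\R)),\quad \tilde\fie=\fie\ot\theta,\quad \tilde\de=\de\ot\id,\quad \tilde W=W\ot1 .$$
Then (\ref{W}) holds for $\tilde\de$, $\tilde W$ and $\tilde\La=\La_{\tilde\fie}$. We view elements of $M\ot L^\infty(\R)$ as functions of $s\in\R$, and define an embedding
$$j:N\to\tilde M,\qquad j(x)(s)=\rho_s(x).$$
We write $X^j$ for $(\id\ot j)(X)$. Since $\rho_s$ is a translation, $\tilde\de(j(x))=\de(x)^j$. Since $\sigma_t\rho_{s-t}=\rho_s\sigma^N_t$, we have $\sigma^{\tilde\fie}_t\circ j=j\circ\sigma^N_t$. So there is a n.s.f. operator valued weight $T$ from $\tilde M$ to $j(N)$, which we identify with $N$, such that $\tilde\fie=\fie_NT$. Below, the first legs of $W_N$ and $W_{N,\Om}$ act on $H$.

\begin{lemma}\label{equiv}
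If $z\in\cN_T$, then $\tilde\de(z)\in\cN_{\id\ot T}$ and
$$\La_{\id\ot T}(\tilde\de(z))=\tilde W^*(1\ot\La_T(z))W_N .$$
\end{lemma}

\begin{proof}
Let $X=\sum_i\de(x_i)(b_i\ot1)$ be a finite sum with $x_i\in\cN_{\fie_N}$ and $b_i\in B(H)$, and let $\xi\in H$. The vectors
$$v=(\id\ot\La_N)(X)\xi=W_N^*\sum_ib_i\xi\ot\La_N(x_i)$$
form a dense subspace of $H\ot H_N$. As $\tilde\de(z)X^j=\sum_i\tilde\de(zj(x_i))(b_i\ot1)$, we get
$$(\id\ot\tilde\La)(\tilde\de(z)X^j)\xi=\tilde W^*\sum_ib_i\xi\ot\tilde\La(zj(x_i))=\tilde W^*(1\ot\La_T(z))W_Nv.$$
The squared norm of the left-hand side is the value of $(\id\ot T)(\tilde\de(z^*z))$ at $\om_v$. This value is a lower semicontinuous function of $v$, and it is at most $\|\La_T(z)\|^2\|v\|^2$ on a dense subspace. So $(\id\ot T)(\tilde\de(z^*z))$ is bounded, and the formula follows from (\ref{LaT}).
\end{proof}

Both $W_{N,\Om}\Om$ and $W_N$ conjugate $\de(x)$ into $1\ot x$ for $x\in N$. Hence $Y=W_{N,\Om}\Om W_N^*$ belongs to $N\ot N'$. Let $\tilde J=J_{\tilde M}$, and let $\tilde Y$ be the image of $Y$ under the map $J_NxJ_N\mapsto\tilde Jj(x)\tilde J$ on the second leg. Put
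$$\Theta=\mu T,\qquad \alpha=\Ad\Om^j\circ\tilde\de,\qquad U=\tilde Y\tilde W(\Om^j)^*.$$
Since $\tilde Y$ commutes with $1\ot\tilde M$, we have $\alpha=U^*(1\ot\cdot)U$.

\begin{proposition}\label{Theta}
For all $y\in\cN_\Theta$ and $\xi\in H$, we have $\alpha(y)\in\cN_{\id\ot\Theta}$ and
$$(\id\ot\La_\Theta)(\alpha(y))\xi=U^*(\xi\ot\La_\Theta(y)).$$
\end{proposition}

\begin{proof}
First let $y=zj(x)$ with $z\in\cN_T$ and $x\in\cN_\mu$. Then $\alpha(y)=\Om^j\tilde\de(z)(\Om^*\Gamma(x))^j$. Using (\ref{LaT}), Lemma \ref{equiv} and (\ref{W}) for $(N,\Gamma)$, we find
\begin{align*}
(\id\ot\La_\Theta)(\alpha(y))\xi
&=\Om^j\tilde W^*(1\ot\La_T(z))W_N\Om^*W_{N,\Om}^*(\xi\ot\La_\mu(x))\\
&=\Om^j\tilde W^*(1\ot\La_T(z))Y^*(\xi\ot\La_\mu(x))\\
&=\Om^j\tilde W^*\tilde Y^*(\xi\ot\La_\Theta(y)).
\end{align*}
The last step holds because $\La_T(z)$ intertwines the right actions of $N$. By Lemma \ref{unit}(1) there are regular units $e_k\in\cN_T$ for $\Theta$ and $f_k\in\cN_\mu$ for $\mu$. Then $e_kj(f_k)$ is a regular unit for $\Theta$ of the form just considered, and Lemma \ref{unit}(2) finishes the proof.
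\end{proof}

\subsection{The twisted quantum group}

\noindent\textit{Proof of Theorem \ref{ThmLift}.}
Regard $w=(w_s)_{s\in\R}$ as a unitary in $\tilde M$. By (\ref{w}), $\Om^j=(1\ot w^*)(\Om\ot1)\tilde\de(w)$, and so
$$(\de_\Om\ot\id)(wyw^*)=(1\ot w)\alpha(y)(1\ot w^*),\qquad y\in\tilde M.$$
Put $\Theta'=\Theta(w^*\cdot w)$ and $\mathcal U=w\tilde Jw\tilde J$, so that $\La_{\Theta'}(wyw^*)=\mathcal U\La_\Theta(y)$. Proposition \ref{Theta} becomes
\begin{equation}\label{inv}
(\id\ot\La_{\Theta'})((\de_\Om\ot\id)(y))\xi=(1\ot\mathcal U)U^*(1\ot\mathcal U^*)(\xi\ot\La_{\Theta'}(y))
\end{equation}
for all $y\in\cN_{\Theta'}$. In particular, $\Theta'$ is invariant under $\de_\Om\ot\id$.

We show that $\Theta'$ is a product weight. The cocycle $[D\Theta':D\tilde\fie]_t=w\,j(c_t)\,\sigma^{\tilde\fie}_t(w^*)$ is the function
$$s\mapsto w_s\,\rho_s(c_t)\,\sigma_t(w_{s-t}^*).$$
From $w_s=w_t\rho_t(w_{s-t})$ we get $\sigma_t(w_{s-t}^*)=\sigma^N_t(w_s^*w_t)$. By (\ref{c}), the function above equals $q^{ist}c_t\sigma^N_t(w_t)$. Thus
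$$[D\Theta':D\tilde\fie]_t=u_t\ot d_t,\quad\text{where}\quad u_t=q^{it^2/2}c_t\sigma^N_t(w_t),\quad d_t(s)=q^{ist-it^2/2}.$$
One checks that $d_{t+r}(s)=d_t(s)d_r(s-t)$. So $d$ is a $\sigma^\theta$-cocycle, and therefore $u$ is a $\sigma$-cocycle. By Connes' converse theorem there are n.s.f. weights $\fie_\Om$ and $\theta'$ with $[D\fie_\Om:D\fie]_t=u_t$ and $[D\theta':D\theta]_t=d_t$. Then $\Theta'=\fie_\Om\ot\theta'$.

Take $y=x\ot b$ in (\ref{inv}), with $x\in\cN_{\fie_\Om}$ and $0\ne b\in\cN_{\theta'}$, and compare the norms. This gives
$$(\id\ot\fie_\Om)\de_\Om(x^*x)=\fie_\Om(x^*x)1,$$
so $\fie_\Om$ is left invariant. The hypotheses also hold for the opposite comultiplication and $\Om_{21}$, which gives a right invariant n.s.f. weight. Hence $(M,\de_\Om)$ is a l.c. quantum group.

The same elements $y$ show that $W_\Om\ot1=(1\ot\mathcal U)U(1\ot\mathcal U^*)$. Identify $H\ot H_{\tilde M}$ with $L^2(\R^2,H\ot H)$, writing Hilbert--Schmidt operators on $L^2(\R)$ as kernels in the variables $(s,s')$. The operators $1\ot\mathcal U$, $\Om^j$, $\tilde W$ and $\tilde Y$ are multiplications by $*$-strongly continuous unitary functions of $(s,s')$. At $(0,0)$ their values are $1$, $\Om$, $W$ and $(\id\ot\pi')(Y)$. Evaluating there, we get $W_\Om=(\id\ot\pi')(Y)W\Om^*$.
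\hfill$\blacksquare$\medskip

\noindent\textit{Proof of Theorem \ref{ThmClass}.}
For $N=L^\infty(G)$ we have $\sigma^N=\id$, so $\sigma_t|_N=\rho_t$. An automorphism of $L^\infty(G)$ which commutes with the left translations of $G$ is a right translation. This gives $\gamma_t$, and the formula for $\sigma'$ follows from $\sigma'_t=R\sigma_{-t}R$.

As $\Gamma=\de|_N$, Theorem \ref{ThmLift} applies with $\mu=\fie_N$ and $q=1$. So $u_t=w_t$, and (\ref{w}) is the stated equation for $u_t$. The cocycle $v_t$ is obtained in the same way. The weight $\fie$ is proportional to $\fie_\Om$ exactly when all $u_t$ are scalars, that is, when $(\id\ot\rho_t)(\Om)=\Om$ for all $t$.

Next, $Y=W_N\Om W_N^*$ is the function $\Om(g,g^{-1}h)$, that is, $Y=(R\ot\id)(\tilde\Om)$. Since $R(x)=\hat Jx^*\hat J$, we get $(\id\ot\pi')(Y^*)=(\hat J\ot J)\tilde\Om(\hat J\ot J)$. Together with $W^*=(\hat J\ot J)W(\hat J\ot J)$, this gives the formula for $W_\Om^*$.

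Finally, $\tau$ is trivial on $N$, so $(\tau_t\ot\sigma_t)(\Om)=(1\ot u_t^*)\Om\de(u_t)$. With $\sigma^\Om_t=\Ad u_t\circ\sigma_t$, it follows that $\de_\Om\sigma^\Om_t=(\tau_t\ot\sigma^\Om_t)\de_\Om$. This relation determines the scaling group, so $\tau^\Om=\tau$. Since $\tau$ fixes $u_t$, it scales $\fie_\Om$ and $\fie$ by the same factor, so $\nu_\Om=\nu$. The chain rule gives $[D\psi_\Om:D\fie_\Om]_t=\nu^{it^2/2}v_t\delta^{it}u_t^*$, and hence the formula for $\delta_\Om$.
\hfill$\blacksquare$

\section{Twisting with a central associator}

We first locate the associator.

\begin{lemma}\label{center}
Let $Z$ be the algebra of central elements $z\in M$ such that $\de(z)$ is central in $M\ot M$. Then $Z$ is a co-subgroup. If $\Phi=\partial\Om$ is central, then $\Phi\in Z\ot Z\ot Z$.
\end{lemma}

\begin{proof}
Apply $\de$ to one leg of a central element of a tensor power of $M$. The result commutes with $\de(M)$ in the two new legs. So it is central as soon as it commutes with $M$ in one of these two legs.

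For $z\in Z$, the element $(\id\ot\de)\de(z)=(\de\ot\id)\de(z)$ commutes with $M$ in the third leg, so it is central. Hence $\de(z)\in Z\ot Z$. Clearly $Z$ is invariant under $R$ and $\tau$, so it is a co-subgroup.

The associator of a pseudo-cocycle satisfies the pentagon identity
$$(\id\ot\id\ot\de)(\Phi)\,(\de\ot\id\ot\id)(\Phi)=\Phi_{234}\,(\id\ot\de\ot\id)(\Phi)\,\Phi_{123}.$$
Suppose that $\Phi$ is central. All factors except possibly the first commute with $M$ in the fourth leg. So the first does too, and it is central. In the same way, looking at the first leg, $(\de\ot\id\ot\id)(\Phi)$ is central. Then $(\id\ot\de\ot\id)(\Phi)$ is central as well, and all three legs of $\Phi$ lie in $Z$.
\end{proof}

Let $(M_i,\de_i)$, $1\le i\le n$, be l.c. quantum groups, each containing $L^\infty(G)$ as a central co-subgroup. We disintegrate over the left Haar measure of $G$ \cite[VIII.4]{Tak}:
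$$M_i=\int^\oplus M_i(g)\,dg,\qquad H_i=\int^\oplus H_i(g)\,dg,\qquad \fie_i=\int^\oplus\fie_{i,g}\,dg .$$
The \textit{fibre product} $\mathbf M=\int^\oplus M_1(g)\ot\cdots\ot M_n(g)\,dg$ is generated by commuting copies of the $M_i$, which share the subalgebra $L^\infty(G)$.

\begin{proposition}\label{fibre}
There is a unique comultiplication $\mathbf\de$ on $\mathbf M$ which extends all the $\de_i$, and $(\mathbf M,\mathbf\de)$ is a l.c. quantum group.
\end{proposition}

\begin{proof}
For $f\in L^\infty(G)$, the unitary $W_i^*$ commutes with $f\ot1$ and intertwines $1\ot f$ with $\de_i(f)$. The map $(g,h)\mapsto(g,gh)$ preserves the measure. So
$$(W_i^*\xi)(g,h)=W_i(g,h)^*\xi(g,gh)$$
for a measurable field of unitaries $W_i(g,h)^*:H_i(g)\ot H_i(gh)\to H_i(g)\ot H_i(h)$. The tensor product of these fields defines a unitary $\mathbf W$ in the same way. For $x\in M_i$ we have $\mathbf W^*(1\ot x)\mathbf W=\de_i(x)$. Hence $\mathbf\de=\mathbf W^*(1\ot\cdot)\mathbf W$ is the required comultiplication.

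Put $\phi=\int^\oplus\fie_{1,g}\ot\cdots\ot\fie_{n,g}\,dg$. Its modular group restricts to that of $\fie_i$ on $M_i$. Let $E_i:M_i\to L^\infty(G)$ be the operator valued weight $E_i(x)(g)=\fie_{i,g}(x(g))$, and let $x_i\in\cN_{E_i}\cap\cN_{\fie_i}$. We apply (\ref{W}) for $x_i$ to a countable total family of vector fields and disintegrate. This gives, for almost all $(g,h)$,
$$(\id\ot\La_{\fie_{i,h}})\big(\de_i(x_i)(g,h)\big)=W_i(g,h)^*\big(1\ot\La_{\fie_{i,gh}}(x_i(gh))\big).$$
The product $x=x_1\cdots x_n$ belongs to $\cN_\phi$. Taking the tensor product of the above identities and integrating, we get
$$(\id\ot\La_\phi)(\mathbf\de(x))\xi=\mathbf W^*(\xi\ot\La_\phi(x)).$$
By Lemma \ref{unit}(1), $\phi$ has a regular unit which consists of such products. By Lemma \ref{unit}(2), the last identity holds on all of $\cN_\phi$. So $\phi$ is left invariant. The opposite comultiplications give a right invariant weight.
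\end{proof}

\noindent\textit{Proof of Theorem \ref{ThmCentral}.}
By Lemma \ref{center}, $\Phi=\partial\Om$ is a function $G^3\to\T$, where $Z=L^\infty(G)$. The complex conjugate algebra $\overline M$ is a l.c. quantum group. It contains $L^\infty(G)$ as a central co-subgroup through $f\mapsto\overline{f^*}$. With this identification, the unitary $\overline\Om\in\overline M\ot\overline M$ has associator $\Phi^*$.

Let $\mathbf M$ be the fibre product of
$$M_1=M,\qquad M_2=\overline M,\qquad M_3=M,\qquad M_4=\overline M,$$
and let $\Om^{(i)}\in M_i\ot M_i$ be the copy of $\Om$ or $\overline\Om$. As the $M_i$ commute, the associator of a product of distinct $\Om^{(i)}$ is the product of their associators. So $\Xi=\Om^{(1)}\Om^{(2)}\Om^{(3)}\Om^{(4)}$ is a $2$-cocycle. By Proposition \ref{fibre} and De~Commer's theorem \cite{DC}, $(\mathbf M,\mathbf\de_\Xi)$ is a l.c. quantum group.

For $k=2,4$, let $M_{1k}$ be the subalgebra generated by $M_1$ and $M_k$. It is the fibre product of these two algebras, and $\mathbf\de_\Xi$ restricts on it to the twist by the $2$-cocycle $\Om^{(1)}\Om^{(k)}$. By \cite{DC} again, $M_{12}$ and $M_{14}$ are co-subgroups of $(\mathbf M,\mathbf\de_\Xi)$. So both are invariant under its unitary antipode and its scaling group.

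Their intersection, computed fibre by fibre, is $M_1$, and $\mathbf\de_\Xi$ restricts to $\de_\Om$ on $M_1$. By the criterion of Section \ref{lcqg}, $(M,\de_\Om)$ is a l.c. quantum group.
\hfill$\blacksquare$\medskip

\noindent\textit{Proof of Corollary \ref{Cor}.}
We must show that $(N,\Gamma)$ is a l.c. quantum group, where $\Gamma=\de_\Om|_N$. In the first case this is Theorem \ref{ThmCentral} for $N$.

Suppose that $N$ is finite dimensional, with Haar state $h$ and counit $\varepsilon$. As $h$ is a trace, $(h\ot h)\Gamma=h$, so $E=(h\ot\id)\Gamma$ is idempotent. If $x=E(x)$, then $\|\Gamma(x)-1\ot x\|_2^2=2h(x^*x)-2\,\mathrm{Re}\,h(x^*E(x))=0$. Applying $\id\ot\varepsilon$ to $\Gamma(x)=1\ot x$, we see that $x$ is unitarily conjugate to $\varepsilon(x)1$. So $E=h(\cdot)1$ and $h$ is right invariant. Left invariance is symmetric.
\hfill$\blacksquare$

\section{Examples}

\subsection{A twist which no $2$-cocycle produces}

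Let $L$ be the discrete group $2^\Z SL_3(\mathbb Q)$, and let $G_0=\R^3\rtimes L$. Let $M_0=\mathcal L(G_0)$, with its usual comultiplication $\de_0$ and the Plancherel weight $\fie_0$. Define $n:G_0\to\Z$ by $\det=8^{n}$, and put $\theta_s(\lambda_g)=e^{isn(g)}\lambda_g$. These automorphisms preserve $\fie_0$, and $\de_0\theta_s=(\theta_s\ot\id)\de_0=(\id\ot\theta_s)\de_0$.

Let $A=\Z\times\R^2$, with elements $p=(k,x,y)$. On $M=L^\infty(A,M_0)$ put
$$\de(F)(p,p')=\de_0\big(\theta_{xy'}(F(p+p'))\big),\qquad \fie(F)=\int_A\fie_0(F(p))\,dp .$$
Since $xy'$ is a $2$-cocycle on $A$, the map $\de$ is coassociative. The weight $\fie$ is left and right invariant, so $(M,\de)$ is a unimodular l.c. quantum group.

Let $a\in L$ be twice the identity matrix. Then $L^\infty(A)$ and $\lambda_a$ generate a co-subgroup $L^\infty(G)$, where $G$ is the non abelian central extension of $A$ by $\T$ with cocycle $e^{ixy'}$. Put
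$$\Om(p,p')=1\ot\lambda_a^{k}.$$
Formula (\ref{assoc}) gives $\partial\Om(p,p',p'')=e^{-ikx'y''}$. This is central, so $\Om$ is a pseudo-cocycle. We have $\sigma_t(\lambda_a)=d^{it}\lambda_a$, where $d=\delta_{G_0}(a)\neq1$. In Theorem \ref{ThmClass} we can take $u_t(p)=d^{ikt}$ and $v_t=1$. So $\psi_\Om=\fie$ and
$$\fie_\Om(F)=\int_Ad^{k}\fie_0(F(p))\,dp .$$
The twisted quantum group is not unimodular.

We claim that $\de_\Om\ne\de_{\Om'}$ for every $2$-cocycle $\Om'$. By the Fourier transform, $M_0\ot M_0=L^\infty(\R^3\times\R^3)\rtimes L^2$, and $\de_0(M_0)$ contains the functions of $\xi+\eta$. If an element commutes with these functions, its Fourier coefficient at $(g,h)\in L^2$ is supported by the set $\{g\xi+h\eta=\xi+\eta\}$. This set is null unless $g=h=1$. So an element commuting with $\de_0(M_0)$ is a function on $\R^3\times\R^3$ which is invariant under the diagonal action of $L$. It is then invariant under $SL_3(\R)$, and hence constant.

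It follows that $\de(M)'\cap(M\ot M)=L^\infty(A\times A)$. If $\de_\Om=\de_{\Om'}$, then $\Om'=\Om c$ for a function $c$ on $A\times A$, and $\partial\Om'=\partial\Om\,\partial c$. As $A$ is abelian, the alternating product of $\partial c$ over the permutations of its three variables is $1$. For $\partial\Om$ this product is $e^{-i\det(p,p',p'')}$. So $\partial\Om'\ne1$.

\subsection{A twist which is not a quantum group}\label{crystal}

The hypothesis on $(N,\de_\Om)$ in Theorem \ref{ThmLift} is needed even when $M=N$ is cocommutative. The example is a discrete counterpart of the one in \cite{HS}.

Write $M=\mathcal L(SU(2))=\prod_{n\ge0}B(\ell^2(B_n))$, where $B_n$ is Kashiwara's $\mathfrak{sl}_2$-crystal with $n+1$ elements \cite{Kash}. The tensor product of crystals is associative. Each connected component of $B_m\ot B_n$ is uniquely isomorphic to some $B_k$, and the components follow the Clebsch--Gordan rule. Let $\Gamma(x)$ act on each such component as $x_k$. Then $\Gamma$ is coassociative. It has the same multiplicities as $\de$, so $\Gamma=\de_\Om$ for a pseudo-cocycle $\Om$.

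Let $p$ be the minimal projection corresponding to $B_0$. On $\ell^2(B_1)\ot\ell^2(B_n)$, the projection $\Gamma(p)$ is zero for $n\neq1$, and for $n=1$ it is the projection onto one basis vector $b\ot b'$. If $e$ is the projection of $\ell^2(B_1)$ orthogonal to $b$, then $\Gamma(p)(e\ot1)=0$. A left Haar weight would be finite and non-zero on $p$, so this contradicts (\ref{W}).
\medskip

\begin{remark}
Our results do not decide the case where $\partial\Om$ is not central and lies in a commutative co-subgroup which does not contain $\Om$ itself.
\end{remark}

\section{Appendix}

Let $\theta$ be a n.s.f. weight on a von Neumann algebra $P$. A \textit{regular unit} for $\theta$ is a sequence $e_k$ of $\sigma^\theta$-analytic elements such that, for each complex $z$, the sequence $\sigma^\theta_z(e_k)$ is bounded and tends $*$-strongly to $1$. A product of regular units is a regular unit. The following lemma is standard.

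\begin{lemma}\label{unit}
\begin{enumerate}
\item If $\theta=\theta_0T$ for a n.s.f. operator valued weight $T$ (possibly $T=\theta$), then $\cN_T\cap\cN_\theta$ contains a regular unit for $\theta$.
\item Let $U$ be a unitary on $K\ot H_P$ such that $\alpha=U^*(1\ot\cdot)U$ maps $P$ into $B(K)\ot P$. Suppose that
$$\alpha(y)\in\cN_{\id\ot\theta}\quad\text{and}\quad(\id\ot\La_\theta)(\alpha(y))\xi=U^*(\xi\ot\La_\theta(y))\quad(\xi\in K)$$
whenever $y$ is a term of some fixed regular unit contained in $\cN_\theta$. Then this holds for all $y\in\cN_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The left ideal $\cN_T\cap\cN_\theta$ contains $\cN_T\cN_{\theta_0}$, so it is $\sigma$-weakly dense. Hence it contains positive contractions $a_k$ tending strongly to $1$. The elements $e_k=\pi^{-1/2}\int e^{-t^2}\sigma^\theta_t(a_k)\,dt$ form a regular unit. They lie in the ideal, because $e_k^2\le\pi^{-1/2}\int e^{-t^2}\sigma^\theta_t(a_k^2)\,dt$ and $T\sigma^\theta_t=\sigma^{\theta_0}_tT$.

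(2) The elements with the stated property form a left ideal, so they include $ye_k$. We have $ye_k\to y$ boundedly and strongly, and
$$\La_\theta(ye_k)=J_P\sigma^\theta_{i/2}(e_k)^*J_P\La_\theta(y)\to\La_\theta(y).$$
It remains to use the closedness of $\id\ot\La_\theta$.
\end{proof}

For states, the next lemma goes back to L.~Accardi and C.~Cecchini \cite{AC}. The proof is an argument of Haagerup.

\begin{lemma}\label{restrict}
Let $\mathcal A\subset\mathcal Q\subset\mathcal P$ be von Neumann algebras. Let $\phi$ be a n.s.f. weight on $\mathcal P$ whose restriction $\phi_0$ to $\mathcal Q$ is semi-finite. If $\mathcal A$ is globally invariant under $\sigma^\phi$, then $\sigma^{\phi_0}_t=\sigma^\phi_t$ on $\mathcal A$.
\end{lemma}

\begin{proof}
By \cite[I, Theorem 3.2]{Haa}, a pair $(a,b)$ lies in the graph of $\sigma^\phi_{-i}$ if and only if $a\cN_\phi^*\subset\cN_\phi^*$, $\cN_\phi b\subset\cN_\phi$, and $\phi(ax)=\phi(xb)$ for all $x\in\cN_\phi^*\cN_\phi$. If $a,b\in\mathcal Q$, these conditions pass from $\phi$ to $\phi_0$. So the analytic generator of $\sigma^\phi|_{\mathcal A}$ is contained in that of $\sigma^{\phi_0}$. An inclusion of analytic generators implies the inclusion of the one-parameter groups \cite[I, Lemma 4.4]{Haa}.
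\end{proof}

The last lemma is a case of the known fact that an invariant weight has a trivial Radon--Nikodym derivative under an action (see \cite[Section 7]{En} and the references there). We include the proof in our conventions.

\begin{lemma}\label{dual}
Let $N$ be a co-subgroup of $(M,\de)$, possibly $M$ itself. The dual weight of $\fie_N$ on $(\de(N)\cup\hat M\ot1)''$ has modular operator $\hat\nabla\ot\nabla_N$ on $H\ot H_N$.
\end{lemma}

\begin{proof}
Let $\hat{\mathsf S}=\hat J\hat\nabla^{1/2}$, $\mathsf S_N$ and $\tilde{\mathsf S}$ be the Tomita operators of $\hat\fie$, $\fie_N$ and the dual weight. By \cite[Lemma 3.11]{Vaes}, the vectors $v=\de(y^*)(\xi\ot\La_N(z))$, with $y,z\in\cN_{\fie_N}$ and $\xi\in\mathcal D(\hat{\mathsf S})$, span a core for $\tilde{\mathsf S}$, and $\tilde{\mathsf S}v=\de(z^*)(\hat{\mathsf S}\xi\ot\La_N(y))$.

Let $\eta\in\mathcal D(\hat{\mathsf S}^*)$ and $\zeta=\hat{\mathsf S}^*\eta$. The antipode $S=R\tau_{-i/2}$ satisfies $\om_{\zeta,\xi}(S(x))=\om_{\hat{\mathsf S}\xi,\eta}(x)$, because $\hat J$ implements $R$ and $\hat\nabla^{it}$ implements $\tau_t$. It sends $(\id\ot\om)(W_N)$ to $(\id\ot\om)(W_N^*)$. Hence
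$$(\om_{\zeta,\xi}\ot\id)(W_N^*)=(\om_{\hat{\mathsf S}\xi,\eta}\ot\id)(W_N).$$
The component of $v$ along $\zeta$ is $\La_N(a^*z)$, where $a=(\om_{\zeta,\xi}\ot\id)\de(y)$. By (\ref{W}),
$$\mathsf S_N\La_N(a^*z)=z^*\La_N(a)=z^*(\om_{\hat{\mathsf S}\xi,\eta}\ot\id)(W_N)\La_N(y).$$
The right-hand side is the component of $W_N\tilde{\mathsf S}v$ along $\eta$. Therefore $W_N\tilde{\mathsf S}\subset\hat{\mathsf S}\ot\mathsf S_N$. By (\ref{comm}), the span of the vectors $v$ is invariant under $\hat\nabla^{it}\ot\nabla_N^{it}$. So it is also a core for $\hat{\mathsf S}\ot\mathsf S_N$, and the inclusion is an equality. Taking absolute values finishes the proof.
\end{proof}

\end{document}
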